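# Sharp bounds on greybody factors for non-minimally coupled scalar fields in Schwarzschild–de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a scalar field with curvature coupling $\xi$ on Schwarzschild–de Sitter spacetime, for black holes of any size and in any dimension $d\ge4$. For $\xi\le(d-1)/4d$ we prove that every greybody factor lies, at every frequency, below an elementary function of the two horizon temperatures $T_H$ and $T_C$. This function is the exact supremum over these couplings. For conformal coupling, and for a range of nearby couplings when $d=4$, we prove the stronger bound $\tanh(\omega/2T_H)\tanh(\omega/2T_C)$, which extends the known $\omega^2$ suppression to all frequencies. We also determine the zero-frequency behavior for all real $\xi$. The $\omega^2$ law fails precisely on an infinite sequence of non-positive couplings, along which the limiting greybody factor tends to $4T_HT_C/(T_H+T_C)^2$.

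## I. Introduction

A black hole in a universe with positive cosmological constant exchanges radiation with the cosmological horizon. The probability $\gamma_l(\omega)$ that a partial wave crosses the region between the horizons is its greybody factor. For a massless minimally coupled scalar, $\gamma_0(0)$ is a positive number fixed by the two horizon areas [1–4].

Crispino, Higuchi, Oliveira and Rocha [5] showed that a coupling $\xi R\Phi^2$ generically replaces this constant by a term proportional to $\omega^2$. They computed the coefficient in four dimensions for small $\xi$ and, separately, for small black holes. Kanti, Pappas and Pappas [6] obtained approximations of this type in higher dimensions. Anderson, Fabbri and Balbinot [7] derived rigorously the criterion that decides between a vanishing and a non-vanishing limit. It is usually concluded that the limit vanishes for every $\xi\neq0$ [5,8].

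Less is known away from low frequencies. The Nariai limit is solvable (see, e.g., Ref. [9]). For conformal coupling in four dimensions there are exact representations through monodromy data and Heun functions [10,11]. The rigorous estimates in common use, those of Visser and Boonserm [12], bound $\gamma_l$ from below and so cannot establish a suppression.

In this paper we bound $\gamma_l$ from above. Let

$$a=\frac{\omega}{2T_H},\qquad b=\frac{\omega}{2T_C}.$$

Our main result is that, for every non-extremal black hole, every $l$ and every $\omega>0$,

$$\gamma_l(\omega)<\Gamma(\omega)\equiv\frac{\sinh a\,\sinh b}{\sinh^2[(a+b)/2]}\qquad\text{if }\ \xi\le\xi_*\equiv\frac{d-1}{4d},\tag{1}$$

and that $\Gamma(\omega)$ is the supremum of $\gamma_l(\omega)$ over this range of $\xi$. The range includes minimal and conformal coupling. We also prove

$$\gamma_l(\omega)<\tanh a\,\tanh b\tag{2}$$

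for conformal coupling in any dimension, and for $|\xi-\tfrac16|\le(2l+1)/24$ in four dimensions. Finally, we find all the exceptions to the $\omega^2$ law, and we show that the small-$\xi$ coefficient of Ref. [5] is an upper bound on the true one for every $\xi>0$.

The proofs use an energy identity along a line in the complex radial plane, known as the Green transform [13]. Continuation of modes around a horizon goes back to Damour and Ruffini [14], and contours that reach the singularity are used in the monodromy method for asymptotically large frequencies [3,15]. The new ingredient is a line along which the identity has a definite sign at every real frequency.

Section II describes the background and the field. Section III treats the low-frequency limit and proves Eqs. (1) and (2). Sections IV and V give consequences for emission and absorption, and Sec. VI concludes. The Appendix treats large negative $\xi$. We set $c=\hbar=k_B=1$ and measure lengths in units of the de Sitter radius.

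## II. Schwarzschild–de Sitter spacetime

With $n=d-2\ge2$, the line element is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_n^2,\qquad f=1-\frac{2M}{r^{n-1}}-r^2,$$

and the scalar curvature is $R=(n+1)(n+2)$. We assume that $M>0$ is below its Nariai value, which is $1/\sqrt{27}$ for $d=4$. There are then two horizons $r_H<r_C$, with surface gravities $\kappa_{H,C}=2\pi T_{H,C}>0$.

It is convenient to use $u=1/r$ and

$$P(u)=u^2f=u^2-2Mu^{n+1}-1 .$$

The positive zeros of $P$ are $1<u_C<u_H$, with $P'(u_C)=2\kappa_C$ and $P'(u_H)=-2\kappa_H$. The function $P'$ is strictly concave and has zero integral over $(u_C,u_H)$, so the sum of its endpoint values is negative. Hence $T_H>T_C$ and $a<b$.

We shall need the fact that $P$ has no zero in the sector

$$\Sigma=\{0<\arg u\le\theta\},\qquad\theta\equiv\pi/n .$$

On the upper edge, $u=ve^{i\theta}$ with $v>0$, the mass term drops out of

$$\mathrm{Im}\,(Pe^{-i\theta})=(1+v^2)\sin\theta>0 .\tag{3}$$

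As $M$ varies, zeros therefore cannot cross this edge. They cannot cross the positive axis either, because $u_C$ and $u_H$ stay simple and $P(0)=-1$. As $M\to0$, two zeros tend to $\pm1$, and the others tend to infinity with arguments $2\pi k/(n-1)$. The one near $+1$ is $u_C$, the one with $k=0$ is $u_H$, and the rest lie outside $\Sigma$. This proves the claim.

### A. Non-minimally coupled scalar field

The field obeys $(\nabla^\mu\nabla_\mu-\xi R)\Phi=0$. We write $\Phi=r^{-n/2}\psi(r)Y_l\,e^{-i\omega t}$, where $Y_l$ is a spherical harmonic with eigenvalue $L=l(l+n-1)$. In terms of $dr_*=dr/f=-du/P$,

$$-\frac{d^2\psi}{dr_*^2}+PU\,\psi=\omega^2\psi,\tag{4}$$

where

$$U=L+\frac{n(n-2)}4+\frac{n^2M}{2}u^{n-1}+\frac{\mu}{u^2},\qquad\mu=\xi R-\frac{n(n+2)}4 .$$

Conformal coupling is $\mu=0$, and $\xi\le\xi_*$ is equivalent to $\mu\le1/4$. A mass term only shifts $\xi R$, so it is covered as well. For $\xi<0$ the field is unstable [16], but the real-frequency scattering problem remains well defined.

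## III. Greybody factor

### A. Asymptotic solution and greybody factor

The potential decays exponentially in $|r_*|$. For $\omega>0$, every solution of Eq. (4) behaves as

$$\psi\approx\begin{cases}h_-e^{-i\omega r_*}+h_+e^{i\omega r_*},& r\to r_H,\\ c_-e^{-i\omega r_*}+c_+e^{i\omega r_*},& r\to r_C.\end{cases}$$

Flux conservation reads

$$|h_-|^2-|h_+|^2=|c_-|^2-|c_+|^2.\tag{5}$$

Let $\psi_{\rm in}$ be the solution with $h_-=1$ and $h_+=0$, and call its amplitudes $c_-=A_{\rm in}$ and $c_+=A_{\rm out}$. Then

$$\gamma_l=|A_{\rm in}|^{-2}=1-|A_{\rm out}/A_{\rm in}|^2 .$$

Evaluating the Wronskian of any solution with $\psi_{\rm in}$ at both ends gives

$$h_+=A_{\rm in}c_+-A_{\rm out}c_- .\tag{6}$$

### B. Low-frequency limit for arbitrary $\xi$

Let $X(r)$ be the regular solution, with $X(r_H)=1$, of the static equation

$$(r^nfX')'=QX,\qquad Q=Lr^{n-2}+\xi Rr^n,\tag{7}$$

and define

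$$W_l(\xi)=\lim_{r\to r_C}r^nfX'=\int_{r_H}^{r_C}QX\,dr .$$

We show that the zeros of $W_l$ form an infinite sequence $0\ge\xi_{l0}>\xi_{l1}>\dots\to-\infty$, in which only $\xi_{00}$ vanishes, and that

$$\gamma_l(\omega)=\frac{4(r_Hr_C)^n}{W_l(\xi)^2}\,\omega^2+O(\omega^4)\qquad(\xi\ne\xi_{lj}),\tag{8}$$

$$\gamma_l(0)=\frac{4\varrho^2}{(1+\varrho^2)^2}>0,\quad\varrho=\Big(\frac{r_C}{r_H}\Big)^{n/2}X(r_C)\qquad(\xi=\xi_{lj}).\tag{9}$$

The alternative between Eqs. (8) and (9) is that of Ref. [7], and it is illustrated by the square well in Ref. [5]. We derive it briefly and then locate the zeros.

Let $\psi_{\rm up}$ be the solution with $c_+=1$ and $c_-=0$. Because the potential decays exponentially, $\psi_{\rm in}$ and $\psi_{\rm up}$ are analytic in $\omega$ near zero and entire in $\xi$. So is their Wronskian $\mathcal W(\omega)=-2i\omega A_{\rm in}$. At $\omega=0$ we have $\psi_{\rm in}=(r/r_H)^{n/2}X$, and hence $\mathcal W(0)=W_l/(r_Hr_C)^{n/2}$. The identity $4\omega^2/\gamma_l=\mathcal W(\omega)\mathcal W(-\omega)$ gives Eq. (8).

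If $W_l=0$, both $A_{\rm in}$ and $A_{\rm out}$ are analytic and real at $\omega=0$. There $A_{\rm in}+A_{\rm out}=\varrho$ and $A_{\rm in}^2-A_{\rm out}^2=1$, which gives Eq. (9).

The indices of Eq. (7) at $r_C$ are both zero, so $W_l$ vanishes exactly when $X$ is regular there. In that case, even for complex $\xi$,

$$\int\big(r^nf|X'|^2+Lr^{n-2}|X|^2\big)dr=-\xi R\int r^n|X|^2dr .$$

Thus $\xi$ is real and non-positive, and $\xi=0$ occurs only for $l=0$, $X=1$. Differentiating Eq. (7) with respect to $\xi$ gives $X(r_C)\,dW_l/d\xi=R\int r^nX^2dr$ at a zero, so the zeros are simple. The Appendix shows that there are infinitely many. The $\omega^2$ law therefore holds for all $\xi>0$, but not for all $\xi\neq0$.

To obtain the coefficient in Eq. (8), write $X=\sum_kX_k$ with $X_0=1$ and

$$X_{k+1}(r)=\int_{r_H}^r\frac{dr_1}{r_1^nf(r_1)}\int_{r_H}^{r_1}QX_k\,dr_2 .$$

On the half of the interval next to $r_H$ we have $r^nf\ge c\,(r-r_H)$ for some $c>0$. By induction,

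$$|X_k|\le\frac{[(r-r_H)\max|Q|/c]^k}{(k!)^2}.$$

The same estimate holds on the other half for the solution normalized at $r_C$. Since $W_l$ is the Wronskian of these two solutions at the midpoint, it is an entire function of $\xi$ of order at most $1/2$. Hadamard's factorization theorem then gives

$$W_l=W_l(0)\prod_{j\ge0}\Big(1+\frac{\xi}{|\xi_{lj}|}\Big)\quad(l\ge1),\qquad W_0=\xi R\,\mathcal V_C\prod_{j\ge1}\Big(1+\frac{\xi}{|\xi_{0j}|}\Big),\tag{10}$$

where $\mathcal V(r)=\int_{r_H}^r r_1^n\,dr_1$ and $\mathcal V_C=\mathcal V(r_C)$. In particular, the $\omega^2$ coefficient decreases strictly with $\xi>0$ for every $l$.

Comparing the $\xi^2$ term of $W_0$ with $\int QX_1\,dr$ and integrating by parts yields the sum rule

$$g\equiv\sum_{j\ge1}\frac1{|\xi_{0j}|}=\frac{R}{\mathcal V_C}\int_{r_H}^{r_C}\frac{\mathcal V\,(\mathcal V_C-\mathcal V)}{r^nf}\,dr .$$

For $\xi>0$ the second product in Eq. (10) lies strictly between $1+g\xi$ and $e^{g\xi}$. Hence

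$$e^{-2g\xi}<\frac{(\xi R\,\mathcal V_C)^2}{4(r_Hr_C)^n}\,\lim_{\omega\to0}\frac{\gamma_0(\omega)}{\omega^2}<\frac1{(1+g\xi)^2}.\tag{11}$$

For $d=4$ one has $R\,\mathcal V_C=4(r_C-r_H)$, and partial fractions give

$$\frac g4=\frac43+\frac{r_C^2r_H^2}{r_C^2-r_H^2}\ln\frac{r_C}{r_H}-\frac1{r_C^2-r_H^2}\ln\frac{2r_C+r_H}{r_C+2r_H}.$$

This is the function $G$ of Ref. [5] in our units. The upper bound in Eq. (11) is thus exactly the approximation found there.

### C. The radial current in the complex plane

From now on $\omega>0$, and primes denote $d/du$. The function $\chi=e^{i\omega r_*}\psi$ satisfies

$$(P\chi')'+2i\omega\chi'=U\chi .\tag{12}$$

We continue $\chi$ and $r_*$ from $(u_C,u_H)$ into $\Sigma$, where they are single valued, and from there to the intervals $(0,u_C)$ and $(u_H,\infty)$. Define the current

$$\mathcal J=\mathrm{Im}(\bar\chi P\chi')+\omega|\chi|^2 .$$

Along a line $u=u_0+ve^{i\vartheta}$, with $\dot\chi=d\chi/dv$, Eq. (12) gives

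$$\frac{d\mathcal J}{dv}=p|\dot\chi|^2+q|\chi|^2,\qquad p=\mathrm{Im}(Pe^{-i\vartheta}),\quad q=\mathrm{Im}(Ue^{i\vartheta}).\tag{13}$$

The frequency has cancelled, because the term $2i\omega\chi'$ contributes $-\omega\,d|\chi|^2/dv$. Taking $\vartheta=0$ shows that $\mathcal J$ is constant on each of the three real intervals.

Near $u_H$ the Frobenius expansion is $\chi\approx h_-+h_+e^{2i\omega r_*}$, and therefore

$$\mathcal J\approx\omega\big(|h_-|^2-|h_+e^{2i\omega r_*}|^2\big).$$

Passing above $u_H$ gives $r_*$ the imaginary part $-\pi/2\kappa_H$. Similarly, passing above $u_C$ gives it the imaginary part $-\pi/2\kappa_C$. The values of $\mathcal J$ on $(u_H,\infty)$ and $(0,u_C)$ are, respectively,

$$\mathcal J_H=\omega\big(|h_-|^2-e^{2a}|h_+|^2\big),\qquad\mathcal J_C=\omega\big(|c_-|^2-e^{2b}|c_+|^2\big).\tag{14}$$

Next we consider the curvature singularity $u=\infty$. It is a regular singular point of Eq. (12) with a double exponent, and

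$$\chi=u^{-n/2}\big[Z+O(|u|^{-1}\ln|u|)\big],\qquad Z=A+B\ln u ,$$

for some constants $A$ and $B$. The expansion can be differentiated term by term, so

$$\bar\chi P\chi'=-2Me^{in\arg u}\Big[B\bar Z-\frac n2|Z|^2\Big]+O(|u|^{-1}\ln^2|u|).$$

On the real axis this gives $\mathcal J_H=-2M\,\mathrm{Im}(B\bar A)$. On a half-line $u=u_0+ve^{i\theta}$ with $u_0\ge0$, we have instead $e^{in\arg u}=-1+O(1/v)$. The current on such a half-line therefore has the limit

$$\mathcal J_\infty=2M\,\mathrm{Im}(B\bar A)-2M\theta|B|^2\le-\mathcal J_H .\tag{15}$$

### D. Sharp bound for $\xi\le\xi_*$

We now prove Eq. (1). Let $\nu=\sqrt{1/4-\mu}\ge0$. The exponents of Eq. (12) at $u=0$ are $\tfrac12\pm\nu$, and we choose the solution belonging to the larger one,

$$\chi=u^{1/2+\nu}[1+O(u)] .$$

Its current tends to zero as $u\to0$ along the real axis, so $\mathcal J_C=0$.

On the ray $u=ve^{i\theta}$, $p$ is given by Eq. (3). The mass term also drops out of $q$:

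$$q=\Big(L_n-\frac{\mu}{v^2}\Big)\sin\theta,\qquad L_n\equiv L+\frac{n(n-2)}4\ge0 .$$

Let $K=\mathcal J/\sin\theta-|\chi|^2/2v$. Completing a square in Eq. (13), as in Hardy's inequality, we find

$$\frac{dK}{dv}=\Big|\dot\chi-\frac{\chi}{2v}\Big|^2+v^2|\dot\chi|^2+\Big(L_n+\frac{\nu^2}{v^2}\Big)|\chi|^2 .$$

The right-hand side is non-negative and not identically zero. As $v\to0$ we have $K=\nu v^{2\nu}+O(v^{1+2\nu})$, which tends to zero also when $\nu=0$. Thus $\mathcal J_\infty=K(\infty)\sin\theta>0$, and Eq. (15) gives $\mathcal J_H<0$. By Eq. (14), this solution satisfies

$$|c_+|=e^{-b}|c_-|,\qquad|h_+|>e^{-a}|h_-| .\tag{16}$$

Since $a<b$, the ratio of the two amplitudes must change between the horizons, and this forces reflection. To quantify it, rescale the solution so that both sides of Eq. (5) equal one, and write

$$|c_+|=\sinh\tau,\qquad|h_+|=\sinh\tau',\qquad|A_{\rm out}|=\sinh\sigma .$$

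Then $|c_-|=\cosh\tau$, $|h_-|=\cosh\tau'$ and $|A_{\rm in}|=\cosh\sigma$. Equation (16) says that $\tanh\tau=e^{-b}$ and $\tanh\tau'>e^{-a}$. The triangle inequality applied to Eq. (6) gives $\sinh\tau'\le\sinh(\tau+\sigma)$. Therefore

$$\Big|\frac{A_{\rm out}}{A_{\rm in}}\Big|=\tanh\sigma\ge\tanh(\tau'-\tau)>\frac{e^{-a}-e^{-b}}{1-e^{-a-b}}=\frac{\sinh[(b-a)/2]}{\sinh[(a+b)/2]}.$$

Substituting this into $\gamma_l=1-\tanh^2\sigma$ proves Eq. (1). In particular, a field with $\xi\le\xi_*$ is not totally transmitted at any frequency.

To see that the bound is optimal, put $\xi R=-k^2$, and let $S=\int_{r_H}^{r_C}dr/\sqrt f$ be the proper distance between the horizons. The Appendix shows that, for fixed $M$, $l$ and $\omega>0$,

$$\gamma_l(\omega)=\frac{\sinh a\,\sinh b}{\sinh^2[(a+b)/2]+\cos^2kS}+O(k^{-1})\qquad(k\to\infty).\tag{17}$$

Along the sequence $kS=(j+\tfrac12)\pi$ this tends to $\Gamma(\omega)$. Hence, for each black hole, each $l$ and each $\omega>0$,

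$$\sup_{\xi\le\xi_*}\gamma_l(\omega)=\Gamma(\omega).$$

Letting $\omega\to0$ in Eq. (1) also bounds the exceptional values (9):

$$0<\gamma_l(0)\big|_{\xi=\xi_{lj}}\le\frac{4T_HT_C}{(T_H+T_C)^2}.\tag{18}$$

The Appendix shows that they converge to the right-hand side as $j\to\infty$. The first member of the $l=0$ sequence is the known value $4(r_Hr_C)^n/(r_H^n+r_C^n)^2$. The sequence thus begins with a function of the horizon areas and tends to the same function of the horizon temperatures.

### E. Stronger bound near conformal coupling

To prove Eq. (2), we show that every nonzero solution satisfies

$$\mathcal J_C<\mathcal J_\infty\tag{19}$$

on a suitable half-line.

For $\mu=0$, in any dimension, $u=0$ is an ordinary point of Eq. (12). On the ray $u=ve^{i\theta}$ we then have $\mathcal J(0)=\mathcal J_C$, $p>0$ and $q\ge0$. The solution is not constant, since it decays at infinity. Equation (13) therefore gives Eq. (19).

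For $d=4$ we have $\mu=12\xi-2$, and the stated range of $\xi$ is $|\mu|\le l+\tfrac12$. We use the line $u=u_0+iv$ with $u_0=1/\sqrt2<u_C$, on which

$$p=p_0+p_2v^2,\qquad q=l(l+1)+2Mu_0+\mu\,\frac{u_0^2-v^2}{(u_0^2+v^2)^2}.$$

Here $p_0=\tfrac12+2Mu_0^3>\tfrac12$, and $p_2=1-6Mu_0$ is positive because $M<1/\sqrt{27}$. For any real function $w(v)$,

$$p|\dot\chi|^2+q|\chi|^2=\frac{d}{dv}\big(w|\chi|^2\big)+p\Big|\dot\chi-\frac wp\chi\Big|^2+\Big(q-\dot w-\frac{w^2}p\Big)|\chi|^2 .$$

We choose

$$w=\frac{\mu v}{u_0^2+v^2}-\frac{p_2v}2 .$$

Then $w|\chi|^2$ vanishes at $v=0$ and at infinity, and $q-\dot w=l(l+1)+2Mu_0+p_2/2$. By the Cauchy–Schwarz inequality,

$$\frac{w^2}{p}\le\frac{\mu^2v^2}{p_0(u_0^2+v^2)^2}+\frac{p_2}4\le\mu^2+\frac{p_2}4 .$$

It follows that

$$q-\dot w-\frac{w^2}p\ge\Big(l+\frac12\Big)^2-\mu^2+\frac{Mu_0}2>0 .$$

Integrating Eq. (13) again gives Eq. (19).

In both cases, Eqs. (15) and (19) imply $\mathcal J_C+\mathcal J_H<0$. Using Eq. (14) and eliminating $|h_-|$ with Eq. (5), we obtain

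$$\alpha|h_+|^2+\beta|c_+|^2>2|c_-|^2,\qquad\alpha=e^{2a}-1,\quad\beta=e^{2b}+1 .$$

This holds for all $(c_+,c_-)\neq(0,0)$. We set $c_-=1$, insert Eq. (6) and minimize over $c_+$. The result is

$$2<\frac{\alpha\beta|A_{\rm out}|^2}{\alpha|A_{\rm in}|^2+\beta}=\frac{\alpha\beta(1-\gamma_l)}{\alpha+\beta\gamma_l}.$$

Solving for $\gamma_l$ gives

$$\gamma_l<\frac{\alpha}{\alpha+2}\,\frac{\beta-2}{\beta}=\tanh a\,\tanh b ,$$

which is Eq. (2).

## IV. Energy emission

The mean occupation number of a mode emitted by the black hole is $\gamma_l/(e^{\omega/T_H}-1)$. Whenever Eq. (2) applies,

$$\frac{\gamma_l(\omega)}{e^{\omega/T_H}-1}<\frac{\tanh(\omega/2T_C)}{e^{\omega/T_H}+1}.$$

Although the field is bosonic, each mode is populated less than in a Fermi–Dirac distribution at the Hawking temperature. This holds for all modes at once if the coupling is conformal, or if $d=4$ and $1/8\le\xi\le5/24$.

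Suppose now that each horizon radiates at its own temperature. The net power carried outward by one angular mode is

$$\mathcal P_l=\int_0^\infty\frac{\omega\,d\omega}{2\pi}\,\gamma_l\,\frac{\coth a-\coth b}2 .$$

Equation (2) then gives

$$\mathcal P_l<\int_0^\infty\frac{\omega\,d\omega}{2\pi}\,\frac{\tanh b-\tanh a}{2}=\frac{\pi}{24}\big(T_H^2-T_C^2\big).$$

This is half of the power carried by a transparent one-dimensional bosonic channel [17].

## V. Generalized absorption cross section

In four dimensions, Ref. [5] considers the partial generalized cross sections $\sigma_l=\pi(2l+1)\gamma_l/\omega^2$, which have a direct physical meaning only for small black holes. By Sec. III B, $\sigma_l$ diverges as $\omega\to0$ precisely when $\xi=\xi_{lj}$. Otherwise it tends to $4\pi(2l+1)r_H^2r_C^2/W_l^2$. For $|\xi-\tfrac16|\le(2l+1)/24$, Eq. (2) bounds it uniformly in frequency:

$$\sigma_l(\omega)<\frac{\pi(2l+1)}{4T_HT_C}.$$

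## VI. Conclusion

For $\xi\le(d-1)/4d$, the two horizon temperatures determine the supremum of the scalar greybody factor at each frequency. Near conformal coupling they also give a bound that vanishes like $\omega^2$ and holds at all frequencies. Both bounds depend only on $\omega/T_H$ and $\omega/T_C$, so they are unaffected by the normalization of the static Killing vector.

At low frequencies the $\omega^2$ law holds for every positive coupling, and its coefficient is given by Eqs. (8) and (10). Minimal coupling is the first of infinitely many exceptional values, and it is the only one at which the field is stable.

The optimality of Eq. (1) was established using negative couplings, and we have not determined the supremum over $0\le\xi\le\xi_*$ alone. Nor do we claim that the ranges of $\xi$ in Eqs. (1) and (2) are the largest possible. Some restriction is needed in Eq. (2), since Eq. (11) shows that it fails for $l=0$ and small $\xi$.

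## Appendix: Large negative coupling

Fix $M$, $l$ and $\omega\ge0$, and let $\xi R=-k^2$. Introduce $s=\int_{r_H}^rdr/\sqrt f\in(0,S)$ and $\phi=f^{1/4}\psi$. Wronskians of $\phi$ with respect to $s$ equal those of $\psi$ with respect to $r_*$. Near the event horizon $\sqrt f$ is an odd analytic function of $s$, with leading term $\kappa_Hs$. Equation (4) therefore becomes

$$\frac{d^2\phi}{ds^2}+\Big[k^2+\frac{1/4+(a/\pi)^2}{s^2}\Big]\phi=E(s)\,\phi ,$$

where $E$ is independent of $k$ and bounded on $(0,S/2]$.

For $E=0$ the ingoing solution is $y(ks)$, where

$$y(z)=\sqrt{\frac{\pi z}2}\,J_{-ia/\pi}(z)=\cos\Big(z-\frac\pi4+\frac{ia}2\Big)+O(z^{-1}).$$

All solutions of the equation for $y$ are bounded on $z>0$, and their derivatives are bounded on $z\ge1$. This includes the case $a=0$. Variation of parameters thus gives a Volterra equation

$$\phi_H(s)=y(ks)+\frac1k\int_0^sN(ks,ks')\,E(s')\,\phi_H(s')\,ds'$$

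with a bounded kernel $N$. Iteration shows that $\phi_H-y(ks)=O(s/k)$, so $\phi_H$ has the same leading behavior as $y(ks)$ at the horizon. The same construction at $r_C$ gives the outgoing solution $\phi_C$. At $s=S/2$,

$$\phi_H\simeq\cos\Big(ks-\frac\pi4+\frac{ia}2\Big),\qquad\phi_C\simeq\cos\Big(k(S-s)-\frac\pi4+\frac{ib}2\Big),$$

with errors $O(1/k)$ in the functions and $O(1)$ in their derivatives. Their Wronskian is therefore

$$D=k\cos\Big(kS+\frac{i(a+b)}2\Big)+O(1).$$

The fluxes $F=\mathrm{Im}(\bar\phi\,d\phi/ds)$ are

$$F_H=-\frac k2\sinh a+O(1),\qquad F_C=\frac k2\sinh b+O(1).$$

For $\omega>0$, the normalization-independent formula $\gamma_l=4|F_HF_C|/|D|^2$ now gives Eq. (17).

For $\omega=0$, $D=k\cos kS+O(1)$ is real and changes sign infinitely often. It is a nonzero multiple of $W_l$, so $W_l$ has infinitely many zeros. At such a zero $\phi_H=\zeta\phi_C$ for a real constant $\zeta$. For both solutions, the vector $(\phi,k^{-1}d\phi/ds)$ has length $1+O(1/k)$ at the midpoint, so $\zeta^2=1+O(1/k)$.

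At the event horizon, $f^{-1/4}\phi_H\to\sqrt{\pi k/2\kappa_H}$. At the cosmological horizon, $f^{-1/4}\phi_C\to\sqrt{\pi k/2\kappa_C}$. The ratio $\varrho$ in Eq. (9) therefore satisfies

$$\varrho^2=\zeta^2\,\frac{\kappa_H}{\kappa_C}\longrightarrow\frac{T_H}{T_C}\qquad(j\to\infty),$$

and $\gamma_l(0)$ tends to the right-hand side of Eq. (18).
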